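\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The nonlinear steepest descent method near total reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish a nonlinear steepest descent theorem on Carleson contours whose constants stay bounded as the modulus of the reflection coefficient $r$ tends to one. For the mKdV equation with $r\in H^{1/2+\alpha}$, $0<\alpha<1$, it gives the asymptotics in the similarity sector with an explicit error bound whose constant depends only on $\alpha$. The transmission probability $1-|r|^2$ may be as small as $e^{-o(\tau)}$, where $\tau$ is the large parameter. The Deift--Zhou formula persists down to $e^{-o(\sqrt\tau)}$, and beyond this threshold its phase must be corrected. For single-hump initial data, the asymptotic regime is reached in a time that is polynomial in the size of the data.
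\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deift and Zhou \cite{DZ93} developed the nonlinear steepest descent method for oscillatory Riemann--Hilbert (RH) problems in order to study the mKdV equation
\begin{equation}\label{mkdv}
u_t-6u^2u_x+u_{xxx}=0,\qquad u(x,0)=u_0(x).
\end{equation}
Let $r$ be the reflection coefficient of $u_0$. For $x<0<t$, set
\begin{equation}\label{params}
k_0=\sqrt{\frac{-x}{12t}},\quad \tau=12tk_0^3,\quad n(k)=-\frac{\ln(1-|r(k)|^2)}{2\pi},\quad \nu=n(k_0).
\end{equation}
For Schwartz data, they proved that the leading term of $u$ in the similarity sector $\tau\to\infty$ is
\begin{equation}\label{uDZ}
u_{DZ}=\sqrt{\frac{\nu}{3tk_0}}\cos\Phi,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=\frac{4\tau}3-\nu\ln(16\tau)+\frac\pi4+\arg\Gamma(i\nu)-\arg r(k_0)+2\int_{-k_0}^{k_0}\frac{n(s)-\nu}{s-k_0}\,ds.
\end{equation}

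The smoothness assumptions have since been relaxed considerably. Lenells \cite{L17} proved a general steepest descent theorem on Carleson contours and deduced \eqref{uDZ} for $r\in C^{11}$. For the nonlinear Schr\"odinger equation, the case $r\in H^1$ was treated in \cite{DZ03}, the error $O(t^{-3/4})$ was obtained in \cite{DM08}, and fractional spaces $H^s$, $s>1/2$, were reached in \cite{CP14}. Chen and Liu \cite{CL22} obtained the corresponding results for \eqref{mkdv}, and Do \cite{Do11} treated general phases.

The proofs in these works keep $\sup|r|$ away from $1$. For example, \cite{DZ03} starts from the resolvent bound $(1-\sup|r|)^{-1}$, and a bound of the form $\sup|r|<1$ is a hypothesis of \cite[Theorem 2.1]{L17}. Such a bound holds for each fixed solution. However, $1-|r(0)|^2=\cosh^{-2}\int u_0\,dx$, so estimates that lose a power of $1-\sup|r|$ become useful only after a time that is exponential in the size of the data.

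The aim of this paper is to remove this loss while retaining low regularity. We obtain the following results.

\begin{itemize}
\item[$(a)$] Theorem \ref{steepth} extends the steepest descent theorem of \cite{L17} to all values $|q|<1$ of the reflection coefficient at the critical point, with constants independent of $q$.

\item[$(b)$] Theorem \ref{mainth} gives the asymptotics of $u$ for $r\in H^{1/2+\alpha}$ and $\nu=o(\tau)$. The error bound is scale invariant, and its constant depends only on $\alpha$. The phase contains an additional term $\tau G(\nu/\tau)\sim\frac{17}{16}\nu^2/\tau$.

\item[$(c)$] Proposition \ref{sharp} shows that $\nu=o(\sqrt\tau)$ is the sharp range for \eqref{uDZ}, and that the part of the error caused by the roughness of $r$ is optimal for every $\nu\ge1$.

\item[$(d)$] Corollary \ref{humpcor} bounds the error for single-hump data by a polynomial in $\|u_0\|_{L^1}$ and $\|xu_0\|_{L^1}$.
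\end{itemize}

The closest earlier result with large $\nu$ that we know of is due to Bothner \cite{B17}. It concerns the Painlev\'e II equation, which describes the self-similar solutions of \eqref{mkdv} and has constant Stokes data. He obtains elliptic asymptotics when $\nu$ is comparable to $\tau$, and recovers the trigonometric formula for $\nu=O(\tau^{1/5})$. Our function $\Theta$ is a $g$-function in the sense of \cite{DVZ94}. It lives on the elliptic curve of the Painlev\'e problem, and $G$ comes from a period of that curve. What is new here is the uniform treatment of nonconstant, nonanalytic reflection coefficients. We do not treat the elliptic regime.

For large $\nu$, each critical point opens into a short band, and the parabolic cylinder parametrix \cite{I81} becomes large at the ends of the band. We show that it equals an explicit matrix weight times a uniformly bounded matrix, and that the Cauchy operator is uniformly bounded with respect to this weight. A small-norm argument then applies for all $\nu\ge0$ at once. The bounds on the parametrix are of Liouville--Green type, cf.\ \cite{O75}, and the weighted estimate adapts Stein's argument for power weights \cite{S57}. See \cite{P19} for another way of avoiding Airy parametrices. Our analytic approximations combine the splitting used in \cite{DZ93,L17} with the $\bar\partial$ extensions of \cite{MM06,DM08}.

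Section \ref{steepsec} contains the general theorem. Section \ref{istsec} reviews inverse scattering and estimates $r$ for single-hump data. Section \ref{simsec} treats the similarity sector. Appendix \ref{RHapp} lists the facts about $L^2$-RH problems that we use, and Appendix \ref{modelapp} proves the uniform bounds for the model problem.

\section{A uniform nonlinear steepest descent theorem}\label{steepsec}

We first describe the model problem. We write $|\cdot|$ for the operator norm of a matrix and $\sigma_3=\operatorname{diag}(1,-1)$. For $|q|<1$, let
\begin{gather*}
\nu=-\tfrac1{2\pi}\ln(1-|q|^2),\qquad z_0=2\sqrt\nu,\qquad h=(1+z_0)^{-1/3},\\
\beta=\sqrt\nu\,e^{i(\frac\pi4-\arg q+\arg\Gamma(i\nu))},\qquad S=\frac{i}{\sqrt\nu}\mat0{-\beta}{\bar\beta}0 .
\end{gather*}
If $q=0$, we take $\beta=0$ and choose the unimodular number $\beta/\sqrt\nu$ arbitrarily. The matrix $S$ is Hermitian, $S^2=I$, and $S\sigma_3=-\sigma_3S$.

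Let $R=\sqrt{z^2-z_0^2}$, with cut $[-z_0,z_0]$ and $R\sim z$ at infinity. Define
\[
g(z)=\frac{zR}4-\nu\ln\frac{z+R}2+\frac\nu2,\qquad z\in\C\setminus(-\infty,z_0].
\]
Then $g'=R/2$ and $g=z^2/4-\nu\ln z+O(z^{-2})$. On $\R$ we have $g_-=\overline{g_+}$, and $\im g_+$ increases from $-\pi\nu$ for $z\le-z_0$ to $0$ for $z\ge z_0$.

Let $\Psi$ be the parabolic cylinder matrix recalled in Appendix \ref{modelapp}, and put $Z=\Psi e^{ig\sigma_3}$. Then $Z$ is analytic off $\R$, $\det Z=1$, and
\begin{equation}\label{Zjump}
Z_+=Z_-\mat{e^{-2\pi\nu-2\im g_+}}{-\bar qe^{-2i\re g_+}}{qe^{2i\re g_+}}{e^{2\im g_+}}\quad\text{on }\R.
\end{equation}
All entries of this jump matrix have modulus at most $1$. We also need
\begin{equation}\label{Uj}
\begin{aligned}
U_1&=\mat10{-qe^{2ig}}1,& U_2&=\mat1{\bar qe^{2\pi\nu-2ig}}01,\\
U_3&=\mat10{qe^{2\pi\nu+2ig}}1,& U_4&=\mat1{-\bar qe^{-2ig}}01 .
\end{aligned}
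\end{equation}
Let $\vartheta(z)\in[0,\pi/2]$ be the angle between $z$ and the real axis. Set $U^X(z)=U_j(z)$ if $z$ is in the $j$th quadrant and $\vartheta(z)<\pi/4$, and $U^X(z)=I$ otherwise.

\begin{theorem}[Uniform nonlinear steepest descent]\label{steepth}
For every $A\ge1$ there are $c,C>0$, depending only on $A$, with the following property. Let $|q|<1$, $\lambda>0$ and $0<\epsilon<k_0$. Put
\[
D=\{|k-k_0|<\epsilon\},\qquad \ell=\sqrt{1+\nu}/\lambda .
\]
Assume:
\begin{itemize}
\item[(H1)] $\Gamma$ is a Carleson jump contour up to reorientation, and it contains the counterclockwise circles $|k\pm k_0|=\epsilon$. The length of $\Gamma$ in any disk is at most $A$ times its radius, and the Cauchy projection $\mathcal C_-$ has norm at most $A$ on $L^2(\Gamma)$.
\item[(H2)] The function $z(k)$ is analytic near $\bar D$, satisfies $|z'/\lambda-1|\le\frac12$, and vanishes at a point $k_*$ with $|k_*-k_0|\le\epsilon/4$.
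\item[(H3)] The matrix $P$ is analytic in $D\setminus\Gamma$ and has the form $P(k)=Z(z(k))U(k)$, where $\det U=1$, $|U|\le A$, and
\[
|U(k)-U^X(z(k))|\le A\ell^2/\epsilon^2\quad\text{a.e.\ on }\partial D.
\]
\end{itemize}
Extend $P$ to $-D$ by $P(k)=\overline{P(-\bar k)}$, and put $P=I$ elsewhere. Let $v$ be a measurable jump matrix on $\Gamma$ with $\det v=1$. Set $\Delta=v-P_-^{-1}P_+$ in the two open disks and $\Delta=v-I$ on the rest of $\Gamma$. Suppose that $\Delta\in L^1(\Gamma)$ and
\[
\|\Delta\|_{L^\infty(\Gamma)}+\ell/\epsilon\le c .
\]
Then the $L^2$-RH problem $(\Gamma,v)$ has a unique solution $m$, and in every nontangential sector at infinity
\begin{equation}\label{steepest}
\Big|\lim_{k\to\infty}k\,m_{12}(k)+2i\re\frac{\beta}{z'(k_*)}\Big|\le C\Big(\frac{\ell^2}\epsilon+\|\Delta\|_{L^1(\Gamma)}+\ell\|\Delta\|_{L^\infty(\Gamma)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
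Theorem 2.1 of \cite{L17} corresponds to bounded $\nu$, a straight cross, $z=\sqrt\tau(k-k_0)/\epsilon$, and $U=U^Xe^{i(z^2/4-\nu\ln z-g)\sigma_3}$. Its hypotheses give $\|\Delta\|_{L^\infty}=O(\tau^{-\alpha/2})$ and $\|\Delta\|_{L^1}=O(\epsilon\tau^{-(1+\alpha)/2})$, so \eqref{steepest} reproduces its error term. The length bound in (H1) is not needed in that case, because the weights used below are then comparable to $1$.
\end{remark}

\subsection{Proof of Theorem \ref{steepth}}
By (H2), $|z(k)-z(k')|$ lies between $\frac12\lambda|k-k'|$ and $\frac32\lambda|k-k'|$. Take $c\le1/40$. The contraction principle gives points $p_\pm$ with $z(p_\pm)=\pm z_0$ and $|p_\pm-k_*|\le4\ell$. Define
\begin{gather*}
d(k)=\frac h\lambda+\dist\big(k,\{p_\pm,-\bar p_\pm\}\big),\qquad \varpi=1+\sqrt{\ell/d},\\
w_1(k)=\Big(\frac{|k-p_-|+h/\lambda}{|k-p_+|+h/\lambda}\Big)^{1/4}.
\end{gather*}
Then $w_1^{\pm2}\le C\varpi$, and $w_1\asymp1$ outside $D_0=\{|k-k_0|<\epsilon/2\}$. By (H1),
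\begin{equation}\label{length}
\operatorname{length}\{k\in\Gamma:d(k)<y\}\le4Ay,\qquad y>0.
\end{equation}

Choose a cutoff $0\le\chi\le1$ that is supported in $D$, equals $1$ on $D_0$, and satisfies $|\nabla\chi|\le C/\epsilon$. Let $W=w_1^{\chi S}$ in $D$, $W(k)=\overline{W(-\bar k)}$ in $-D$, and $W=I$ elsewhere. Theorem \ref{modelth}$(a)$ and (H3) give
\begin{equation}\label{PWB}
P=WB,\qquad |B^{\pm1}|\le C,\qquad |P^{\pm1}|^2\le C\varpi .
\end{equation}
On $\partial D$ we have $|z|\ge3\lambda\epsilon/8$, so Theorem \ref{modelth}$(b)$ gives
\begin{equation}\label{match}
P_+^{\pm1}=I\pm\frac{\sqrt\nu\,S}{z(k)}+O(\ell^2/\epsilon^2)=I+O(\ell/\epsilon),\qquad k\in\partial D.
\end{equation}

\begin{lemma}\label{weighted}
The operator $\mathcal Kf=\mathcal C_-(fP_+^{-1})P_-$ has norm at most $C$ on $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
By \eqref{PWB} and (H1), it suffices to bound $f\mapsto\mathcal C_-(fW^{-1})W-\mathcal C_-f$. We claim that its kernel satisfies
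\begin{equation}\label{kernel}
\frac{|W(s)^{-1}W(k)-I|}{|k-s|}\le \frac{C}{\max(d(k),d(s))^{3/4}\min(d(k),d(s))^{1/4}}.
\end{equation}
If $|k-s|\le d(k)/2$, this follows from $|W^{-1}\nabla W|\le C/d$ and Gr\"onwall's inequality on the segment $[s,k]$.

Otherwise $d(k),d(s)\le3|k-s|$, and it is enough to show that
\[
|W(s)^{-1}W(k)|\le C|k-s|^{1/2}d(k)^{-1/4}d(s)^{-1/4}.
\]
If neither point lies in $-D_0$, this follows from
\[
\Big(\frac{w_1(k)}{w_1(s)}\Big)^{\pm1}\le\Big(1+\frac{|k-s|}{d(k)}\Big)^{1/4}\Big(1+\frac{|k-s|}{d(s)}\Big)^{1/4}.
\]
The case where neither point lies in $D_0$ is symmetric. If one point lies in each of these disks, then $|k-s|\ge\epsilon$ and $|W^{\pm1}|\le C(\epsilon/d)^{1/4}$ at both points. This proves \eqref{kernel}.

By \eqref{length},
\[
d(k)^{-3/4}\int_{d(s)\le d(k)}\frac{|ds|}{d(s)^{3/4}}+d(k)^{-1/4}\int_{d(s)>d(k)}\frac{|ds|}{d(s)^{5/4}}\le Cd(k)^{-1/2}.
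\]
The right side of \eqref{kernel} is symmetric in $k$ and $s$, so Schur's test with the function $d^{-1/2}$ completes the proof.
\end{proof}

By Appendix \ref{RHapp}, the problem for $m$ is equivalent to a problem for $\hat m=mP^{-1}$ with jump $I+\hat w$, where
\[
\hat w=P_-\tilde\Delta P_+^{-1},\qquad \tilde\Delta=v-P_-^{-1}P_+ .
\]
We have $\tilde\Delta=\Delta-(P_+-I)$ on the circles and $\tilde\Delta=\Delta$ elsewhere. Put
\begin{equation}\label{Edef}
\mathcal E=\frac{\ell^2}\epsilon+\int_\Gamma\varpi|\Delta|\,|dk| .
\end{equation}
Then \eqref{PWB} and \eqref{match} imply
\[
\|\tilde\Delta\|_{L^\infty}\le Cc,\qquad \|P_-\tilde\Delta\|_{L^2}^2+\|\tilde\Delta P_+^{-1}\|_{L^2}^2\le C\mathcal E .
\]

The function $\hat w$ need not be small in $L^\infty$. However, the substitution $\hat\mu=I+fP_-^{-1}$ turns the equation $\hat\mu=I+\mathcal C_-(\hat\mu\hat w)$ into
\[
f=\mathcal K(P_-\tilde\Delta)+\mathcal K(f\tilde\Delta).
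\]
If $c$ is small, Lemma \ref{weighted} shows that this equation has a solution with $\|f\|_{L^2}\le C\mathcal E^{1/2}$. Hence $m$ exists, and it is unique because $\det v=1$.

Since $\hat\mu\hat w=\hat w+f\tilde\Delta P_+^{-1}$ is integrable,
\begin{align*}
\lim_{k\to\infty}k(m-I)&=-\frac1{2\pi i}\int_\Gamma\hat\mu\hat w\,dk\\
&=-\frac1{2\pi i}\sum_\pm\oint_{|k\pm k_0|=\epsilon}(P_+^{-1}-I)\,dk+O(\mathcal E).
\end{align*}
By \eqref{match}, the $(12)$ entry of the integral over $\partial D$ is $-2\pi\beta/z'(k_*)+O(\ell^2/\epsilon)$. The integral over the other circle is its complex conjugate. Therefore
\begin{equation}\label{refined}
\lim_{k\to\infty}k\,m_{12}=-2i\re\frac\beta{z'(k_*)}+O(\mathcal E).
\end{equation}
Finally, $\varpi\le2$ where $d\ge\ell$, and $\int_{d<\ell}\varpi\,|dk|\le C\ell$ by \eqref{length}. This gives \eqref{steepest}. \qed

\section{Scattering data for the mKdV equation}\label{istsec}

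For real $k$, consider the system
\begin{equation}\label{ZS}
y_x=\mat{-ik}{u_0}{u_0}{ik}y .
\end{equation}
Let $\phi^-$ and $\phi^+$ be the solutions with $\phi^-\sim(e^{-ikx},0)^T$ as $x\to-\infty$ and $\phi^+\sim(0,e^{ikx})^T$ as $x\to+\infty$. The functions $a(k)$ and $r(k)$ are defined by $\phi^-\sim a\,(e^{-ikx},re^{ikx})^T$ as $x\to+\infty$. Thus $a=\det(\phi^-,\phi^+)$, $n=\pi^{-1}\ln|a|$, and
\begin{equation}\label{rsymm}
r(-k)=\overline{r(k)},\qquad |r(k)|<1,\qquad k\in\R .
\end{equation}
Let $M$ solve the $L^2$-RH problem on $\R$ with jump
\[
J=\mat{1-|r|^2}{-\bar re^{-i\theta}}{re^{i\theta}}1,\qquad \theta=2kx+8k^3t,
\]
and set
\begin{equation}\label{udef}
u(x,t)=2i\lim_{k\to i\infty}kM_{12}(x,t,k).
\end{equation}
For Schwartz data, and for the larger classes of data in \cite[Section 3]{L17} and \cite{CL22}, this is the solution of \eqref{mkdv}. As in \cite{L17}, we state the asymptotics for the function \eqref{udef} under hypotheses on $r$ alone. The following nontrapping estimate translates these hypotheses into conditions on $u_0$.

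\begin{lemma}\label{hump}
Let $u_0\ge0$ be a Schwartz function with $xu_0'(x)\le0$. Put $N=1+\|u_0\|_{L^1}$ and $X=\|xu_0\|_{L^1}$. Then $n\le N/\pi$ and, with an absolute constant $C$,
\[
\|r'\|_{L^2}+\|n'\|_{L^2}\le CN^{5/2}X^{1/2}.
\]
\end{lemma}

\begin{proof}
Gr\"onwall's inequality gives $|a|\le e^{\|u_0\|_{L^1}}$, which is the first claim. Fix $k>0$ and $x_0\in\R$. We show that
\begin{equation}\label{green}
Y:=|\phi^-(x_0)|\,|\phi^+(x_0)|/|a|\le CN^2 .
\end{equation}
Note that $Y\ge1$. Let $y=c_-\phi^-$ for $x<x_0$ and $y=c_+\phi^+$ for $x>x_0$. Choose $c_\pm$ so that the jump of $y$ is a unit vector orthogonal to $\phi^+(x_0)$. Then $|y(x_0-)|=Y$, and every Hermitian form in $y$ of norm at most $1$ jumps by at most $3Y$. The form $|y_1|^2-|y_2|^2$ equals $|c_-|^2$ to the left of $x_0$ and $-|c_+|^2$ to the right. Hence $|c_\pm|^2\le3Y$.

The unitary change of variables $p=(y_1-iy_2)/\sqrt2$, $s=(y_2-iy_1)/\sqrt2$ gives
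\[
p'=(k+u_0)s,\qquad s'=(u_0-k)p .
\]
Following Sonin's classical argument, put $\gamma=(k-u_0)/(k+u_0)$ and $Q=|s|^2+\gamma|p|^2$. Then $Q'=\gamma'|p|^2$ away from $x_0$, and $x\gamma'\ge0$. Integrating from $\pm\infty$ gives $Q\le6Y$ everywhere.

It follows that $|s|\le C\sqrt Y$ where $u_0\le k$, and that $|p|\le C\sqrt Y$ where $u_0\le k/2$. Since $k+u_0\le3u_0$ where $u_0\ge k/2$, integrating $p'$ gives $|p|\le CN\sqrt Y$ where $u_0\le k$. On the remaining interval $\{u_0>k\}$, we integrate
\[
(\re p\bar s)'=(k+u_0)|s|^2+(u_0-k)|p|^2
\]
and obtain $\int(k+u_0)|s|^2\le CNY$. By Cauchy--Schwarz, $\int|p'|\le CN\sqrt Y$ over this interval. Thus $|p|\le CN\sqrt Y$ on $\R$. Since $|s|^2\le Q+|p|^2$, we get $Y\le CN\sqrt Y$, which proves \eqref{green}.

Variation of constants in the equation for $e^{ikx\sigma_3}\phi^-$ gives
\[
\frac{a'}a=2i\int xu_0\frac{(\phi^-)^T\phi^+}{a}\,dx,\qquad r'=-2i\int xu_0\frac{(\phi^-)^T\phi^-}{a^2}\,dx .
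\]
Since $|\phi_1^-|\ge|\phi_2^-|$ and $|\phi_2^+|^2-|\phi_1^+|^2=1$, we have
\[
|a|\ge|\phi_1^-|\big(|\phi_2^+|-|\phi_1^+|\big)\ge\frac{|\phi^-|}{2|\phi^+|}.
\]
Hence $|\phi^-|^2/|a|^2\le CN^2$ as well, and both integrals are $O(N^2X)$.

Any two solutions of \eqref{ZS} satisfy $(y^T\sigma_3\tilde y)_x=-2ik\,y^T\tilde y$, and $\|(xu_0)'\|_{L^1}\le2N$. An integration by parts shows that both integrals are also $O(N^3/k)$. By symmetry, $|r'|+|n'|\le CN^2\min(X,N/|k|)$ for all $k\ne0$, and the lemma follows.
\end{proof}

\section{Uniform asymptotics in the similarity sector}\label{simsec}

We first define the phase correction. For small $\mu\ge0$, let $E=E(\mu)\in[0,1)$ be determined by
\begin{equation}\label{period}
\int_{p_-}^{p_+}\sqrt{E-(k^2-1)^2}\,dk=\pi\mu,\qquad p_\pm=\big(1\pm\sqrt E\big)^{1/2}.
\end{equation}
The left side is strictly increasing in $E$. Set
\begin{equation}\label{Gdef}
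G(\mu)=2\int_0^{p_-}\sqrt{(1-k^2)^2-E}\,dk-\frac43+\mu+\mu\ln\frac{16}\mu .
\end{equation}
We show in Section \ref{sharpsec} that
\begin{equation}\label{Gexp}
G(\mu)=\tfrac{17}{16}\mu^2+O(\mu^{5/2}),\qquad\mu\to0 .
\end{equation}

Fix $\alpha\in(0,1)$. For $f(k)=\int\hat f(\omega)e^{i\omega k}d\omega$, write $[f]^2=\int|\omega|^{1+2\alpha}|\hat f|^2d\omega$. With the notation \eqref{params} and \eqref{Phi}, let
\[
L=[r]+[n],\qquad \ell=\sqrt{\frac{1+\nu}{48tk_0}},\qquad \mathcal R=L\ell^\alpha+\frac\ell{k_0}=L\ell^\alpha+\sqrt{\frac{1+\nu}{4\tau}},
\]
and
\[
u_a=\sqrt{\frac\nu{3tk_0}}\cos\big(\Phi+\tau G(\nu/\tau)\big).
\]
If $\nu=0$, both $u_a$ and $u_{DZ}$ are understood to be zero.

\begin{theorem}\label{mainth}
For each $\alpha\in(0,1)$ there are $c,C>0$, depending only on $\alpha$, with the following property. Let $r\in H^{1/2+\alpha}(\R)$ satisfy \eqref{rsymm}, and let $x<0<t$ be such that $\mathcal R\le c$. Then the limit \eqref{udef} exists and
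\begin{equation}\label{mainest}
|u(x,t)-u_a(x,t)|\le C\ell\,\mathcal R .
\end{equation}
In particular, by \eqref{Gexp}, $|u-u_{DZ}|\le C\ell(\mathcal R+\nu^2/\tau)$.
\end{theorem}

\begin{remark}
For $\nu\ge1$, the amplitude of $u_a$ is comparable to $\ell$, so $\mathcal R$ is the relative error. The quantity $1-|r|^2$ enters $\mathcal R$ only through its logarithm. No upper bound on $|x|/t$ is required.
\end{remark}

\begin{remark}
For fixed $r$, the error is $(tk_0)^{-1/2}O\big((tk_0)^{-\alpha/2}+\tau^{-1/2}\big)$. For $\alpha=1/2$ and fixed $k_0$, this is the rate $t^{-3/4}$ of \cite{CL22}. By interpolation, the functions $r$ allowed in \cite[Theorem 4.1]{L17} lie in $H^{1/2+\alpha}$ for every $\alpha<1$, so the estimate of that theorem also follows.
\end{remark}

Taking $\alpha=1/2$ and applying Lemma \ref{hump}, we obtain a statement about the initial data.

\begin{corollary}\label{humpcor}
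There is an absolute constant $C$ with the following property. Let $u_0$, $N$ and $X$ be as in Lemma \ref{hump}. If $tk_0\ge CN^{11}X^2$ and $\tau\ge CN$, then the solution of \eqref{mkdv} satisfies
\[
|u-u_a|\le C\Big(\frac{N^{13/4}X^{1/2}}{(tk_0)^{3/4}}+\frac N{tk_0^2}\Big).
\]
\end{corollary}

We do not claim that these powers of $N$, or the term $\ell/k_0$ in $\mathcal R$, are optimal. The threshold $\nu\asymp\sqrt\tau$ and the term $L\ell^\alpha$ are optimal in the following sense.

\begin{proposition}\label{sharp}
In both parts, $r$ can be taken smooth and compactly supported.
\begin{itemize}
\item[$(a)$] For every $\gamma>0$ there is a sequence of triples $(r,x,t)$ with $\mathcal R\to0$, $\nu^2/\tau\to\gamma$ and $u_{DZ}=0$, along which
\[
\sqrt{3tk_0/\nu}\;u(x,t)\to-\sin(17\gamma/16).
\]
\item[$(b)$] There is $c_1=c_1(\alpha)>0$ such that for all $\nu\ge1$ and $0<\varepsilon<c_1$, some triple $(r,x,t)$ satisfies
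\[
n(k_0)=\nu,\qquad L\ell^\alpha\le\varepsilon,\qquad \ell/k_0\le\varepsilon^2,\qquad |u-u_a|\ge c_1\varepsilon\ell .
\]
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{mainth}}
The rescaling $(r,x,t)\mapsto(r(k_0\,\cdot),k_0x,k_0^3t)$ divides $u$, $u_a$ and $\ell$ by $k_0$ and preserves $\nu$, $\tau$ and $\mathcal R$. We may therefore assume $k_0=1$. Then
\[
\theta=\frac{2\tau}3(k^3-3k),\qquad \ell^2=\frac{1+\nu}{4\tau},\qquad \mu:=\frac\nu\tau\le4\ell^2 .
\]
Both $\ell$ and $L\ell^\alpha$ may be assumed small. All constants below depend only on $\alpha$.

\medskip
\noindent{\bf Step 1: Modify the phase.}
We need a coordinate in which the modified phase equals $2g$ up to a constant.

\begin{lemma}\label{normalform}
There is an absolute constant $\epsilon\in(0,\frac12)$ with the following property. For all small $\mu\ge0$ there are a number $E=4\mu+O(\mu^2)$ and an analytic function $\zeta$ on $\{|k-1|<2\epsilon\}$, real on $\R$, such that $|\zeta'-1|\le\frac1{100}$ and
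\begin{equation}\label{nf}
4(\zeta^2-\mu)\zeta'^2=(k^2-1)^2-E .
\end{equation}
The function $\zeta$ vanishes at a real point $k_*=1+O(\mu)$, and $\zeta'(k_*)=1+O(\mu)$.
\end{lemma}

\begin{proof}
Put $k=1+2\epsilon s$, $\zeta=2\epsilon Y(s)$, $\mu=4\epsilon^2\mu_1$ and $E=16\epsilon^2E_1$. Then \eqref{nf} becomes
\[
(Y^2-\mu_1)Y'^2+E_1=s^2(1+\epsilon s)^2 .
\]
Let $\mathcal A$ be the Banach algebra of power series with real, absolutely summable coefficients, and let $\mathcal A^1=\{Y\in\mathcal A:Y'\in\mathcal A\}$. For $\epsilon=\mu_1=0$, a solution is $(Y,E_1)=(s,0)$. The linearization there is
\[
\Big(\sum_{j\ge0}c_js^j,E_1\Big)\mapsto E_1+\sum_{j\ge0}2(j+1)c_js^{j+1},
\]
which is an isomorphism $\mathcal A^1\times\R\to\mathcal A$. The implicit function theorem gives a solution depending smoothly on small $(\epsilon,\mu_1)$. By uniqueness, it equals $(s\sqrt{1+2\epsilon s/3},0)$ when $\mu_1=0$.

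Now fix a small $\epsilon$. The claims about $\zeta'$ and $k_*$ follow from the smooth dependence on the parameters. Evaluating \eqref{nf} at $k_*$ gives $E=4\mu+O(\mu^2)$.
\end{proof}

Let $D=\{|k-1|<\epsilon\}$, $\lambda=2\sqrt\tau$ and $z=\lambda\zeta$. Then (H2) holds, and $z$ maps points of each half-plane into the same half-plane. By \eqref{nf}, the points $p_\pm=(1\pm\sqrt E)^{1/2}$ satisfy $z(p_\pm)=\pm z_0$. Also $E\le20\ell^2$, so $|p_\pm-1|\le5\ell$. Define
\[
\Theta(k)=\theta(k)+2\tau\int_\infty^k(s^2-1)\bigg(\sqrt{1-\frac E{(s^2-1)^2}}-1\bigg)ds,\qquad k\notin[-p_+,p_+],
\]
with the principal square root. The integrand is even and $O(s^{-2})$. Hence $\Theta$ is single-valued and odd, $\Theta(\bar k)=\overline{\Theta(k)}$, and $\Theta-\theta$ is bounded and $O(1/k)$. Moreover,
\begin{equation}\label{Thetadiff}
|\Theta'-\theta'|\le2\tau E/|k^2-1| .
\end{equation}

By \eqref{nf}, the functions $\Theta'$ and $2(g\circ z)'$ have the same square. Both are positive to the right of $p_+$. Therefore
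\begin{equation}\label{Thetag}
\Theta(k)=\Omega+2g(z(k)),\qquad k\in D\setminus\R,
\end{equation}
for a real constant $\Omega$. Taking imaginary parts at $p_-$ shows that $E$ satisfies \eqref{period}. Since $\Theta'$ is real on $(-p_-,p_-)$, it also shows that $\im\Theta_+=-2\pi\nu$ on this interval. Next, $\re\Theta_+(0)=0$ by symmetry, and $2\re g_+(-z_0)=\nu-\nu\ln\nu$. Taking real parts at $p_-$ gives
\begin{equation}\label{Omega}
\begin{aligned}
-\Omega&=2\tau\int_0^{p_-}\sqrt{(1-k^2)^2-E}\,dk+\nu-\nu\ln\nu\\
&=\frac{4\tau}3-\nu\ln(16\tau)+\tau G(\mu).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Step 2: Conjugate.}
Let
\[
\psi=(n-\nu)1_{(-1,1)},\qquad \varphi(k)=-2\,\mathrm{p.v.}\!\int\frac{\psi(s)}{s-k}\,ds,\qquad \rho=re^{i\varphi}.
\]
Since $n(\pm1)=\nu$, we have $\psi'=1_{(-1,1)}n'$ when $n$ is smooth. The Hilbert transform is bounded on $L^2(|\omega|^{2\alpha-1}d\omega)$, see \cite{S57}. Hence multiplication by the indicator of an interval is bounded on $\dot H^{\alpha-1/2}$. Mollifying $n$ with an even kernel, we conclude in general that $[\psi]\le C[n]$ and $[\varphi]=2\pi[\psi]\le CL$. The function $\varphi$ is real and odd. By Sobolev embedding, $r$, $n$, $\psi$, $\varphi$ and $\rho$ are $\alpha$-H\"older with constant $CL$.

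Define
\[
\delta(k)=\exp\Big(i\int\frac{\psi(s)}{s-k}\,ds-\frac i2(\Theta-\theta)(k)\Big),\qquad\tilde M=M\delta^{-\sigma_3}.
\]
The functions $\delta^{\pm1}$ are bounded and equal $1+O(1/k)$ at infinity, so the problems for $M$ and $\tilde M$ are equivalent. No uniform bound on $\delta$ is needed. With $f=\rho e^{i\re\Theta_+}$, the jump of $\tilde M$ is
\begin{equation}\label{Jtilde}
\tilde J=\mat{e^{-2\pi(n-\psi)-\im\Theta_+}}{-\bar f}{f}{e^{-2\pi\psi+\im\Theta_+}} .
\end{equation}
On $I_1=(1+10\ell,\infty)$ and $I_2=(-1+10\ell,1-10\ell)$, respectively, it factors as
\begin{equation}\label{factor}
\tilde J=\mat1{-\bar f}01\mat10f1\qquad\text{and}\qquad\tilde J=\mat10f1\mat1{-\bar f}01 .
\end{equation}

\medskip
\noindent{\bf Step 3: Construct analytic approximations.}
Write $\eta=\im k$ and $\xi=\big||\re k|-1\big|$. For $j=1,2$, let
\[
V_j=\{k:0<\eta<\dist(\re k,\R\setminus I_j)\}.
\]
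Thus $V_1$ is a sector, $V_2$ is a triangle, and $\xi\ge\eta+10\ell$ in both. Put
\[
\Theta_1=\Theta,\qquad\Theta_2=-\Theta-2\pi i\nu,\qquad\rho_1=\rho,\qquad\rho_2=\bar\rho .
\]
Then $\Theta_j$ has real boundary values on $I_j$. The function $\rho_je^{i\Theta_j}$ equals $f$ on $I_1$ and $\bar f$ on $I_2$.

Since $\im\theta=\frac23\tau\eta(3(\re k)^2-\eta^2-3)$, we have $(-1)^{j+1}\im\theta\ge2\tau\xi\eta$ in $V_j$. By \eqref{Thetadiff}, $|\Theta'-\theta'|\le40\tau\ell^2/\xi\le\tau\xi$ there. Integrating vertically from $I_j$ gives
\begin{equation}\label{decay}
\im\Theta_j\ge\tau\xi\eta\ge\frac{\xi\eta}{4\ell^2},\qquad k\in\bar V_j .
\end{equation}

\begin{lemma}\label{approx}
For $j=1,2$ there are bounded continuous functions $f_{j,a}$ and $f_{j,r}$ on $\bar V_j$ with the following properties.
\begin{itemize}
\item[$(a)$] The function $f_{j,a}$ is analytic in $V_j$, and $f_{j,a}+f_{j,r}=\rho_je^{i\Theta_j}$ on $I_j$.
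\item[$(b)$] $\|f_{j,r}\|_{L^\infty(\partial V_j)}+\ell^{-1}\|f_{j,r}\|_{L^1(\partial V_j)}\le CL\ell^\alpha$.
\item[$(c)$] On the slanted side of $V_j$ in the right half-plane,
\[
|f_{j,a}+f_{j,r}-\rho_j(1)e^{i\Theta_j}|\le CL\ell^\alpha e^{-\eta^2/(8\ell^2)}.
\]
\item[$(d)$] $f_{2,a}(k)=\overline{f_{2,a}(-\bar k)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Extend $b\in H^{1/2+\alpha}(\R)$ to the upper half-plane by
\[
Tb(k)=\int\hat b(\omega)e^{i\omega k}\chi(\eta\omega)\,d\omega .
\]
Then $\bar\partial Tb=\frac i2\int\hat b(\omega)\,\omega\chi'(\eta\omega)e^{i\omega k}d\omega$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{ext1}
\iint_{\eta>0}|\bar\partial Tb|^2\eta^{-2\alpha}dA\le C[b]^2,\qquad|\bar\partial Tb|\le C[b]\eta^{\alpha-1}.
\end{equation}
For real $k'$ we have $|e^{i\omega k}\chi(\eta\omega)-e^{i\omega k'}|\le C\min(1,|\omega||k-k'|)$, so
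\begin{equation}\label{ext2}
|Tb(k)-b(k')|\le C[b]\,|k-k'|^\alpha .
\end{equation}

Extend $\rho_1$ and $\rho_2$ by $\tilde\rho_1=(Tr)e^{iT\varphi}$ and $\tilde\rho_2=(T\bar r)e^{-iT\varphi}$. By \eqref{ext2} and $L\ell^\alpha\le1$, each factor is bounded by $e^{C(\eta/\ell)^\alpha}$. This growth is absorbed by half of the decay in \eqref{decay}. Thus $\tilde\rho_je^{i\Theta_j}$ is bounded in $V_j$, and $F=e^{i\Theta_j}\bar\partial\tilde\rho_j$ satisfies
\[
|F|\le C\big(|\bar\partial Tr|+|\bar\partial T\bar r|+|\bar\partial T\varphi|\big)e^{-\xi\eta/(8\ell^2)}.
\]
It follows from \eqref{ext1} that
\begin{gather}
|F|\le CL\eta^{\alpha-1}e^{-\eta^2/(8\ell^2)},\label{Fsup}\\
\iint_{V_j}|F|\,dA\le CL\Big(\int_0^\infty\!\!\int_\eta^\infty\eta^{2\alpha}e^{-\xi\eta/(4\ell^2)}d\xi\,d\eta\Big)^{1/2}\le CL\ell^{1+\alpha}.\label{Fint}
\end{gather}
Define
\[
f_{j,r}(k)=\frac1\pi\iint_{V_j}F(s)\Big(\frac1{k-s}-\frac1{k-\bar s}\Big)dA(s),\qquad f_{j,a}=\tilde\rho_je^{i\Theta_j}-f_{j,r}.
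\]

Write $y=\im s$. The kernel has modulus $2y/(|k-s||k-\bar s|)$. By Cauchy--Schwarz, its integral over $\re s\in\R$ is at most $2\pi y/\sqrt{|y^2-\eta^2|}$. Treating $\eta/2<y<2\eta$ separately, we obtain from \eqref{Fsup} that
\[
|f_{j,r}(k)|\le CL\int_0^\infty\frac{y^{\alpha}e^{-y^2/(8\ell^2)}}{\sqrt{|y^2-\eta^2|}}\,dy\le CL\ell^\alpha .
\]
The same estimate shows that the contribution of $\{y<y_0\}$ tends to zero uniformly as $y_0\to0$. Hence $f_{j,r}$ is continuous on $\bar V_j$. Since $\bar\partial f_{j,r}=F$ in $V_j$, part $(a)$ follows.

Let $\Lambda$ be the line containing a side of $V_j$. Since $|k-\bar s|\ge\max(|k-s|,y)$, the integral of the modulus of the kernel over this side is at most
\[
C\Big(1+\ln^+\frac y{\dist(s,\Lambda)}\Big).
\]
The logarithm vanishes if $\Lambda=\R$. Otherwise its integral over $\re s$ is at most $Cy$. By \eqref{Fsup} and \eqref{Fint}, we get $\|f_{j,r}\|_{L^1(\partial V_j)}\le CL\ell^{1+\alpha}$. This proves $(b)$.

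On the sides in $(c)$ we have $|k-1|\le10\ell+2\eta$. There \eqref{ext2} gives
\[
|\tilde\rho_j-\rho_j(1)|\le CL(\ell+\eta)^\alpha e^{C(1+\eta/\ell)^\alpha},
\]
and $(c)$ follows from \eqref{decay}. Finally, $\bar r$, $i\varphi$ and $e^{i\Theta_2}$ are invariant under $b(k)\mapsto\overline{b(-\bar k)}$. The construction preserves this symmetry, which gives $(d)$.
\end{proof}

\noindent{\bf Step 4: Deform.}
Let $V_3$ and $V_4$ be the reflections of $V_2$ and $V_1$ in $\R$, and write $b^*(k)=\overline{b(\bar k)}$. On $V_1,V_2,V_3,V_4$, respectively, let $H$ equal
\begin{equation}\label{H}
\mat10{-f_{1,a}}1,\quad\mat1{f_{2,a}}01,\quad\mat10{f_{2,a}^*}1,\quad\mat1{-f_{1,a}^*}01 .
\end{equation}
Set $H(k)=\overline{H(-\bar k)}$ on $-(V_1\cup V_4)$, and $H=I$ elsewhere. The functions $H^{\pm1}-I$ are bounded and sectionally analytic, and their boundary values are in $L^2$. By Appendix \ref{RHapp}, $m=\tilde MH$ solves an equivalent $L^2$-RH problem.

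We take its contour $\Gamma$ to consist of $\R$ and the slanted sides, oriented from left to right, together with the circles $|k\pm1|=\epsilon$. The jump $v$ is $I$ on the circles, and it satisfies $\det v=1$ and $v(k)=\overline{v(-\bar k)}$. On $I_1$ and $I_2$ it is given by \eqref{factor} with $f$ replaced by $f_{1,r}$ and $\overline{f_{2,r}}$, respectively.

\medskip
\noindent{\bf Step 5: Apply Theorem \ref{steepth}.}
The Carleson jump contour $\Gamma$ lies in a fixed number of lines and circles. The Cauchy integral of an $L^2$ function on one of them belongs to the Hardy spaces of its two sides, and arclength on any other is a Carleson measure with an absolute constant. Thus (H1) holds with an absolute $A$.

Put $q=\rho(1)e^{i\Omega}$, so that $|q|=|r(1)|$. In $D$, let $U=U_j(z(k))$ on $V_j$ and $U=I$ elsewhere. By \eqref{Uj} and \eqref{Thetag}, $U$ is obtained from \eqref{H} by replacing $f_{j,a}$ with $\rho_j(1)e^{i\Theta_j}$. Hence $|U|\le2$ by \eqref{decay}.

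Since $|\zeta'-1|\le\frac1{100}$ and $\ell$ is small, $U$ and $U^X(z)$ differ on $\partial D$ only where $\pi/8\le\vartheta(z)\le3\pi/8$. By \eqref{Udecay}, the difference there is at most $e^{-|z|^2/15}\le C\ell^2$. This verifies (H3).

By symmetry, it suffices to estimate $\Delta$ in the right half-plane. It vanishes on the circle. The rest of the contour consists of three parts.
\begin{itemize}
\item On $[1-10\ell,1+10\ell]$, compare \eqref{Jtilde} with \eqref{Zjump} by means of \eqref{Thetag}. The functions $n-\nu$, $\psi$ and $\rho-\rho(1)$ are $O(L\ell^\alpha)$ there, so $|\Delta|\le CL\ell^\alpha$.
\item On $I_j$, we have $\Delta=v-I$ and $|\Delta|\le C|f_{j,r}|$.
\item On the upper slanted sides, Lemma \ref{approx}$(c)$ and \eqref{decay} give
\[
|\Delta|\le|f_{j,r}|+CL\ell^\alpha e^{-\eta^2/(8\ell^2)}+1_{\{\eta\ge\epsilon/2\}}e^{-\eta^2/(4\ell^2)}.
\]
The last term accounts for the part outside $D$. The lower sides obey the reflected bound.
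\end{itemize}
Lemma \ref{approx}$(b)$ now gives $\|\Delta\|_{L^\infty}+\ell^{-1}\|\Delta\|_{L^1}\le C\mathcal R$, so Theorem \ref{steepth} applies when $c$ is small.

Far up the imaginary axis, $H=I$ and $\delta\to1$. Since $z'(k_*)=2\sqrt\tau(1+O(\ell^2))$, we obtain
\[
u=\frac{4\re\beta}{z'(k_*)}+O(\ell\mathcal R)=2\sqrt{\frac\nu\tau}\cos\Big(\frac\pi4+\arg\Gamma(i\nu)-\arg r(1)-\varphi(1)-\Omega\Big)+O(\ell\mathcal R).
\]
By \eqref{Omega} and the definition of $\varphi$, the main term is $u_a$. \qed

\subsection{The phase correction and sharpness}\label{sharpsec}

\begin{proof}[Proof of \eqref{Gexp}]
Substituting $s=k^2-1$ in \eqref{period} and expanding $(1+s)^{-1/2}$ gives $\mu=\frac E4(1+\frac{3}{32}E+O(E^2))$. Hence $E=4\mu(1-\frac38\mu+O(\mu^2))$.

Let $K$ and $K'$ be the complete elliptic integrals with parameter $\varkappa=1-p_-^2/p_+^2=2\sqrt E/(1+\sqrt E)$. The $E$-derivatives of the integrals in \eqref{period} and \eqref{Gdef} are $K/(2p_+)$ and $-K'/(2p_+)$. Therefore
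\[
G'(\mu)=-2\pi K'/K+\ln(16/\mu).
\]
The series for the nome \cite[(19.5.5)]{DLMF} gives
\[
-\frac{\pi K'}K=\ln\frac\varkappa{16}+\frac\varkappa2+\frac{13\varkappa^2}{64}+O(\varkappa^3)=\ln\frac{\sqrt E}8+\frac{5E}{16}+O(E^{3/2}).
\]
Thus $G'(\mu)=(\frac52-\frac38)\mu+O(\mu^{3/2})$. Since $G(0)=0$, this proves \eqref{Gexp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take $k_0=1$ and $r(k)=\sqrt{1-e^{-2\pi\nu}}\,\chi(k/\Lambda)$, with $\chi$ as in the proof of Lemma \ref{approx}. For large $\Lambda$, the phase $\Phi$ is independent of $\Lambda$. Moreover, $L\to0$ as $\Lambda\to\infty$ with $\nu$ fixed. Note also that $\partial_\tau\Phi=\frac43-\nu/\tau$.

$(a)$ Let $\nu\to\infty$. Choose $\tau\in[\nu^2/\gamma,\nu^2/\gamma+2\pi]$ with $\Phi\equiv\pi/2$ modulo $2\pi$, and then choose $\Lambda$ with $L\le1$. The claim follows from \eqref{mainest} and \eqref{Gexp}.

$(b)$ Choose $\tau$ so that $\ell\le\varepsilon^2$ and $u_a=0$. Then choose $\Lambda$ so that $L\ell^\alpha\le\varepsilon^2$. For small $b,\kappa>0$, let
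\[
r^\sharp(k)=r(k)\exp\Big(ib\chi\Big(\frac{k-1}{\kappa\ell}\Big)-ib\chi\Big(\frac{k+1}{\kappa\ell}\Big)\Big).
\]
This leaves $n$ unchanged. The corresponding quantities satisfy
\[
L^\sharp\ell^\alpha\le\varepsilon^2+Cb\kappa^{-\alpha},\qquad|u_a^\sharp|=2\sqrt{\nu/\tau}\,\sin b\ge b\ell .
\]

Transform the RH problem for $r^\sharp$ using the functions $\delta$, $H$ and $P$ constructed for $r$. Then $\Delta$ changes by $O(b)$, and only on two real intervals of length $2\kappa\ell$. The integral of $\varpi$ over these intervals is at most $C\ell\sqrt\kappa$. Since $u_a=0$, equations \eqref{Edef} and \eqref{refined} give
\[
|u^\sharp|\le C\ell(b\sqrt\kappa+\varepsilon^2).
\]
Fix $\kappa$ so that $C\sqrt\kappa\le\frac12$. Take $b$ to be a sufficiently small fixed multiple of $\varepsilon$. For small $\varepsilon$, we then have $L^\sharp\ell^\alpha\le\varepsilon$ and $|u^\sharp-u_a^\sharp|\ge b\ell/4$.
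\end{proof}

\appendix
\section{Facts about $L^2$-Riemann--Hilbert problems}\label{RHapp}

We use the terminology of \cite[Appendix A]{L17} and \cite{L18}. A Carleson jump contour is a connected finite union of arcs in the Riemann sphere which forms the common boundary, with opposite orientations, of two complementary open sets. Each of these sets has finitely many components, all bounded by Carleson Jordan curves. A solution of the $L^2$-RH problem $(\Gamma,v)$ is a function $m$ such that $m-I$ lies in the Smirnov class $\dot E^2$ of each component and $m_+=m_-v$ a.e. An arc may be reoriented if $v$ is inverted on it. A closed sector is nontangential at infinity if a slightly larger sector meets $\Gamma$ in a bounded set.

Let $\mathcal Cf(k)=\frac1{2\pi i}\int_\Gamma\frac{f(s)}{s-k}ds$, with boundary values $\mathcal C_\pm f$. Suppose $\det v=1$ and $v-I\in L^2\cap L^\infty$. We use the following facts from these references.
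\begin{enumerate}
\item The problem has at most one solution.
\item If $\hat\mu\in I+L^2$ satisfies $\hat\mu=I+\mathcal C_-(\hat\mu(v-I))$, then $m=I+\mathcal C(\hat\mu(v-I))$ is the solution. If also $v-I\in L^1$, then $k(m-I)\to-\frac1{2\pi i}\int_\Gamma\hat\mu(v-I)\,dk$ in every nontangential sector.
\item Let $\Gamma'\supset\Gamma$ be a Carleson jump contour, and extend $v$ by $I$. Suppose $H^{\pm1}-I$ are bounded and lie in $\dot E^2$ off $\Gamma'$. Then $m$ solves $(\Gamma,v)$ if and only if $mH$ solves $(\Gamma',H_-^{-1}vH_+)$.
\end{enumerate}
By Smirnov's theorem, a bounded analytic function in a half-plane, sector or triangle belongs to $\dot E^2$ if its boundary values are in $L^2$.

\section{Uniform bounds for the parabolic cylinder model}\label{modelapp}

We use the notation of Section \ref{steepsec}. The following facts go back to Its \cite{I81}; see \cite[Appendix B]{L17}, where $\Psi$ is denoted by $\tilde m^X$. For each $|q|<1$ there is a matrix $\Psi$ of determinant $1$, equal to an entire function in each half-plane, such that
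\begin{equation}\label{ODE}
\Psi_+=\Psi_-\mat{1-|q|^2}{-\bar q}q1\ \text{ on }\R,\qquad\Psi'=-\frac i2(z+z_0S)\sigma_3\Psi .
\end{equation}
For fixed $q$, and uniformly in $\arg z$,
\begin{equation}\label{fixedq}
ZU^X=I+\frac{\sqrt\nu\,S}z+O_q(z^{-2}),\qquad z\to\infty .
\end{equation}
In \eqref{fixedq} we have replaced the exponent $z^2/4-\nu\ln z$ of \cite{L17} by $g$, which differs from it by $O_q(z^{-2})$.

Put $\varrho=8\sqrt{1+\nu}\ge4z_0$. For $z$ in the $j$th quadrant,
\begin{equation}\label{Udecay}
|U_j(z)-I|\le e^{-\vartheta(z)|z|^2/5}\quad\text{if }|z|\ge\varrho\text{ and }\vartheta(z)\le3\pi/8 .
\end{equation}
Indeed, the left side equals $|q|$ on the real axis, and $|g'-z/2|\le z_0^2/(2|z|)$. Integrating along a circular arc bounds the left side by $\exp(-\frac12|z|^2\sin2\vartheta+z_0^2\vartheta)$. Since $\sin2\vartheta\ge\frac35\vartheta$ in this range, \eqref{Udecay} follows.

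\begin{theorem}\label{modelth}
Let $w(z)=\big(\frac{|z+z_0|+h}{|z-z_0|+h}\big)^{1/4}$. There is an absolute constant $C$ such that, for all $|q|<1$ and $z\notin\R$:
\begin{itemize}
\item[$(a)$] $|w(z)^{-S}Z(z)|\le C$;
\item[$(b)$] $|Z(z)U^X(z)-I-\sqrt\nu\,S/z|\le C(1+\nu)/|z|^2$ if $|z|\ge\varrho$.
\end{itemize}
\end{theorem}

The proof rests on an estimate along the real line.

\begin{lemma}\label{transfer}
Every vector solution $y$ of the differential equation in \eqref{ODE} satisfies
\[
|w(x)^{-S}y(x)|\le Ce^{|\im g_+(x)-\im g_+(x')|}\,|w(x')^{-S}y(x')|,\qquad x,x'\in\R .
\]
\end{lemma}

\begin{proof}
Let $d=\big||x|-z_0\big|$. The conditions $d\le2h$ and $d\ge2h$ divide $\R$ into at most five intervals. Since $\im g_+$ is monotone, we may treat each interval separately.

Suppose $d\le2h$. The function $y_1=w^{-S}y$ satisfies
\[
y_1'=\Big(-\frac i2(x+z_0S)w^{-2S}\sigma_3-\frac{w'}wS\Big)y_1 .
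\]
The Hermitian matrix $(x+z_0S)w^{-2S}$ has eigenvalues $(x\pm z_0)w^{\mp2}$. Their moduli are at most $\sqrt{3h(2z_0+3h)}\le C/h$. Also $|w'/w|\le1/h$. The interval has length at most $8h$, so Gr\"onwall's inequality gives the claim.

Suppose $d\ge2h$. Let $\gamma=((z+z_0)/(z-z_0))^{1/4}$, and take the boundary values of $\gamma$ and $R$ from above. Then $|\gamma|\asymp w$ and $x+z_0S=R\gamma^{2S}$. Since $|R|^2\ge d\max(z_0,d)$, the functions
\[
\sigma=\frac{\gamma'}\gamma=-\frac{z_0}{2R^2},\qquad\kappa=\frac\sigma{iR}
\]
satisfy
\[
|\sigma|\le\frac1{2d},\qquad|\kappa|\le\Big(\frac hd\Big)^{3/2}<\frac12,\qquad|\kappa'|\le\frac{3|\kappa|}d .
\]
For the second bound, consider $z_0\ge1$ and $z_0\le1$ separately.

Write $y=\gamma^S(I+\kappa S\sigma_3)y_2$, so that $|y_2|\asymp|w^{-S}y|$. The first factor transforms the coefficient matrix into $-\frac i2R\sigma_3-\sigma S$. The second factor removes the term $-\sigma S$, because $[-\frac i2R\sigma_3,\kappa S\sigma_3]=\sigma S$. Thus
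\[
y_2'=\Big(-\frac i2R\sigma_3+O\big(h^{3/2}d^{-5/2}\big)\Big)y_2 .
\]
The remainder has a bounded integral over $\{d\ge2h\}$, and $\frac12|\im R|=(\im g_+)'$. Integrating $(\ln|y_2|)'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelth}]
$(a)$ By \eqref{fixedq} and the triangular form of the $U_j$, the second column of $Z_+$ and the first column of $Z_-$ tend to unit vectors at $+\infty$. The other two columns tend to unit vectors at $-\infty$. Apply Lemma \ref{transfer} to each column of $\Psi_\pm$, and let $x'$ tend to the corresponding end of $\R$. For the columns of $\Psi_+$, this gives
\[
|w^{-S}\Psi_+^{(2)}|\le Ce^{-\im g_+},\qquad|w^{-S}\Psi_+^{(1)}|\le Ce^{\im g_++\pi\nu}e^{-\pi\nu}.
\]
Hence $|w^{-S}Z_+|\le C$ on $\R$.

The function $w_+=\big(\frac{z+z_0+ih}{z-z_0+ih}\big)^{1/4}$ is analytic in the upper half-plane, and $|w_+|\asymp w$ there. For fixed $q$, the matrix $w_+^{-S}Z$ is bounded there by \eqref{fixedq} and \eqref{Udecay}. The maximum principle now gives $(a)$ in the upper half-plane. The lower half-plane is treated in the same way, using $\im g_-=-\im g_+$.

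$(b)$ Choose a smooth function $\chi(\vartheta)$ that equals $1$ for $\vartheta\le\pi/8$ and $0$ for $\vartheta\ge3\pi/8$. In the $j$th quadrant, put $U^\chi=I+\chi(\vartheta)(U_j-I)$. By \eqref{Zjump} and \eqref{Uj}, $ZU^\chi$ has no jump across $\R\setminus[-z_0,z_0]$. Therefore
\[
F=z^2(ZU^\chi-I)-z\sqrt\nu\,S
\]
is smooth on $\{|z|\ge\varrho\}$. It is bounded for fixed $q$ by \eqref{fixedq}.

On this set $w\asymp1$. Hence $(a)$ and \eqref{Udecay} give $|F|\le C\varrho^2$ for $|z|=\varrho$, as well as $|\bar\partial F|\le C|z|e^{-|z|^2/15}$. The solid Cauchy transform of $1_{\{|z|\ge\varrho\}}\bar\partial F$ is thus bounded by an absolute constant. Subtracting it from $F$ leaves a bounded analytic function, and the maximum principle yields $|F|\le C\varrho^2$ throughout. Since $|U^\chi-U^X|\le Ce^{-|z|^2/15}$, part $(b)$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B17} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, \emph{Duke Math. J.} 166 (2017), 205--324. arXiv:1502.03402.

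\bibitem{CL22} G. Chen and J. Liu, Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces, \emph{Forum Math. Sigma} 10 (2022). arXiv:1903.03855.

\bibitem{CP14} S. Cuccagna and D. E. Pelinovsky, The asymptotic stability of solitons in the cubic NLS equation on the line, \emph{Appl. Anal.} 93 (2014), 791--822.

\bibitem{DVZ94} P. Deift, S. Venakides, and X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, \emph{Comm. Pure Appl. Math.} 47 (1994), 199--206.

\bibitem{DZ93} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

\bibitem{DZ03} P. Deift and X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, \emph{Comm. Pure Appl. Math.} 56 (2003), 1029--1077.

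\bibitem{DM08} M. Dieng and K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via $\bar\partial$ methods, arXiv:0805.2807.

\bibitem{Do11} Y. Do, A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems, \emph{Int. Math. Res. Not.} (2011). arXiv:0910.2533.

\bibitem{I81} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} 24 (1981), 452--456.

\bibitem{L17} J. Lenells, The nonlinear steepest descent method for Riemann--Hilbert problems of low regularity, \emph{Indiana Univ. Math. J.} 66 (2017), 1287--1332. arXiv:1501.05329.

\bibitem{L18} J. Lenells, Matrix Riemann--Hilbert problems with jumps across Carleson contours, \emph{Monatsh. Math.} 186 (2018), 111--152.

\bibitem{MM06} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} (2006), Art. ID 48673.

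\bibitem{O75} F. W. J. Olver, Second-order linear differential equations with two turning points, \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 137--174.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{P19} M. Piorkowski, Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{S57} E. M. Stein, Note on singular integrals, \emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.

\end{thebibliography}

\end{document}
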